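\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\title[Harnack inequality via mean values]{A mean value proof of the Harnack inequality for nondegenerate jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality of Kassmann and Mimica for jump processes whose kernels are supported in finitely many cones. Harmonic functions are compared with their averages over balls, using only the first exit from a ball. The proof needs no Krylov--Safonov estimate, no restricted Harnack inequality and no Markov property. H\"older estimates follow without a decay assumption on the large jumps.
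\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$. A measurable kernel $n\colon\R^d\times(\R^d\setminus\{0\})\to[0,\infty)$ gives rise to the operator
\begin{equation}\label{eq:L}
\mathcal L\psi(x)=\int_{\R^d\setminus\{0\}}\bigl(\psi(x+h)-\psi(x)-\langle\nabla\psi(x),h\rangle\one_{\{|h|\le1\}}\bigr)\,n(x,h)\,dh
\end{equation}
on $C_b^2(\R^d)$. For kernels that are even in $h$ and comparable to $|h|^{-d-\alpha}$, Bass and Levin \cite{BL} proved a Harnack inequality and H\"older estimates for harmonic functions. Kassmann and Mimica \cite{KM} extended both results to kernels that may vanish outside finitely many cones, need not scale, and may decay arbitrarily fast at infinity. Their Harnack inequality also allows the function to change sign outside the ball. The purpose of this note is to prove it in the way one proves Harnack's inequality for the Laplacian, by comparing a harmonic function with its averages.

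The hypotheses are those of \cite{KM}. For all $x$ and all $h\ne0$,
\begin{equation}\label{eq:n}
n(x,h)=n(x,-h),\qquad k_1\bigl(\tfrac h{|h|}\bigr)j(|h|)\le n(x,h)\le k_2\bigl(\tfrac h{|h|}\bigr)j(|h|).
\end{equation}
Here $k_1,k_2$ are bounded, measurable and symmetric on $S^{d-1}$. They vanish off a set
\[
S=S^{d-1}\cap\bigcup_{i=1}^N\bigl(B(\eta_i,\varepsilon_i)\cup B(-\eta_i,\varepsilon_i)\bigr),\qquad \eta_i\in S^{d-1},\ \varepsilon_i>0,
\]
and $k_2\ge k_1\ge\delta>0$ on $S$. The measurable function $j\colon(0,\infty)\to[0,\infty)$ satisfies $\int_{\R^d}(1\wedge|h|^2)j(|h|)\,dh<\infty$ and the following two conditions.
\begin{itemize}
\item[(J1)] $j(t)=\ell(t)t^{-d-\alpha}$ for $0<t\le1$, where $\ell\colon(0,2)\to(0,\infty)$ varies slowly at $0$ and is bounded away from $0$ and $\infty$ on compact intervals.
\item[(J2)] For some $\kappa\ge1$, one has $j(t)\le\kappa j(s)$ if $1\le s\le t$.
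\end{itemize}

\medskip
\noindent{\bf Example:} The kernel $n(x,h)=|h|^{-d-\alpha}\one_{\{|h_1|>0.99|h|\}}\one_{\{|h|\le1\}}$ is admissible. It permits only short jumps, and only in a narrow double cone.
\medskip

Let $(X_t,\P^x)$ solve the martingale problem for $\mathcal L$. That is, under $\P^x$ the process starts at $x$, its paths are right-continuous with left limits, and $\psi(X_t)-\psi(X_0)-\int_0^t\mathcal L\psi(X_u)\,du$ is a martingale for every $\psi\in C_b^2(\R^d)$. Filtrations are augmented as usual. A bounded Borel function $f\colon\R^d\to\R$ is \emph{harmonic} in an open set $\Omega$ if $f(X_{t\wedge\tau_U})$ is a right-continuous martingale under each $\P^x$ whenever $U$ is open and $\overline U\subset\Omega$.

The main result is \cite[Theorem 1.2]{KM}.

\begin{Thm}\label{thm:harnack}
Under \eqref{eq:n}, (J1) and (J2) there are $c_1,c_2\ge1$ with the following property. Let $x_0\in\R^d$ and $0<r<\frac14$, and let the bounded function $f$ be non-negative and harmonic in $B(x_0,4r)$. Then, for all $x,y\in B(x_0,r)$,
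\[
f(x)\le c_1f(y)+c_2\,\frac{r^\alpha}{\ell(r)}\sup_{v\in B(x_0,2r)}\int_{B(x_0,4r)^c}f^-(z)\,n(v,z-v)\,dz .
\]
\end{Thm}

We also recover the regularity result \cite[Theorem 1.4]{KM}. The power decay of $\int_{|h|>R}j(|h|)\,dh$, assumed there as (J3), is not required.

\begin{Thm}\label{thm:holder}
Under the same hypotheses there is $\beta\in(0,1)$ such that, if $0<R<1$ and $f$ is harmonic in $B(x_0,R)$, then
\begin{align}
\sup_{x,y\in B(x_0,\rho)}|f(x)-f(y)|&\le4\|f\|_\infty(\rho/R)^\beta,&&0<\rho\le R,\label{eq:osc}\\
|f(x)-f(y)|&\le8\|f\|_\infty(|x-y|/R)^\beta,&&x,y\in\overline{B(x_0,R/2)}.\label{eq:holder}
\end{align}
\end{Thm}

Inequality \eqref{eq:holder} is the $C^\beta$ bound of \cite{KM}, with the norm rescaled to the ball. Dilations for the fractional Laplacian show that this rescaling is necessary.

Our proof differs from the one in \cite{KM} in three respects.

(1) In \cite{KM}, as in \cite{BL}, a hitting estimate of Krylov--Safonov type and a restricted Harnack inequality are used to build a sequence of points along which $f$ blows up. We replace these three steps by one observation. On leaving $B(x,s)$, the process lands in $B(x,2s)$ with probability at most $\theta<1$, and the remaining jumps contribute at most a multiple of a local average of $f$. For $f\ge0$ this gives
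\begin{equation}\label{eq:idea}
f(x)\le\theta\sup_{B(x,2s)}f+Cs^{-d}\int_{B(x,2s)}f,
\end{equation}
and the first term can be absorbed.

(2) The restricted Harnack inequality of \cite{KM} steers the process through two auxiliary balls to a distant point. Here one contraction of a convex set takes the place of that construction.

(3) The negative part of $f$ is removed once, by adding a constant to $f^+$. This step, like all the others, does not use the strong Markov property assumed in \cite{KM}.

Several ingredients come from earlier work. The exit time bounds go back to \cite{BL}, and the formula for the exit distribution is that of Ikeda and Watanabe \cite{IW}; we reprove both. The two jumps in Proposition~\ref{prop:lower} are those of \cite[Proposition 2.7]{KM}. Lemma~\ref{lem:cone} is a variant of \cite[Lemma 2.8]{KM} and of the condition UJS in \cite{BBK,CKW}. For symmetric Dirichlet forms, tail terms are derived from the Harnack inequality for non-negative functions in \cite{CKW}. The oscillation argument of Section~\ref{sec:reg} is standard, see \cite{Si,CKW}.

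The scheme of Bass and Levin was developed in \cite{SV} and put in axiomatic form in \cite{HN}. The argument closest to ours is analytic. For viscosity solutions and kernels comparable to $|h|^{-d-\alpha}$, Harnack's inequality splits into two $L^1$ estimates, see Ros-Oton and Serra \cite[Section 2]{RS}. The lower estimate has a short proof there. The upper one is due to Caffarelli and Silvestre \cite{CS}, who use the same distance weight as we do, together with an $L^\varepsilon$ estimate for supersolutions. Inequality \eqref{eq:idea} makes that estimate unnecessary, although our constants, like those of \cite{KM}, depend on $\alpha$. Related ideas are the control of tails by local quantities in \cite{DKP} and the nonlinear maximum principles of \cite{CV}. Apart from Potter's bounds for slowly varying functions, no result from the papers and books cited is used below.

\medskip
\noindent{\bf Notation:} Balls are open, $\tau_U$ is the first exit time from $U$, and $\fint_B=|B|^{-1}\int_B$. The positive constants $c,C$ may change from line to line. They depend only on $d,\alpha,\delta,\|k_2\|_\infty,S$ and $j$. Statements in \cite{KM} are numbered as in the arXiv version.

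\section{Probabilistic estimates}

Let $\Gamma=\{h\ne0:h/|h|\in S\}$. Put $J(h)=j(|h|)$ on $\Gamma$ and $J(h)=0$ elsewhere, in particular at $h=0$. Then \eqref{eq:n} gives
\[
\delta J(h)\le n(x,h)\le\|k_2\|_\infty J(h).
\]
For $0<s\le1$ let $\phi(s)=s^\alpha/\ell(s)$, so that $j(s)=s^{-d}/\phi(s)$.

Potter's theorem \cite[Theorem 1.5.6]{BGT} states that for $\ell$ as in (J1) and any $\gamma>0$ there is $A\ge1$ such that $\ell(s)/\ell(t)\le A\max\{s/t,t/s\}^\gamma$ for all $s,t\in(0,1]$. With $\gamma=\frac12\min\{\alpha,2-\alpha\}$ it yields
\begin{equation}\label{eq:potter}
A^{-1}(t/s)^\gamma\le\phi(t)/\phi(s)\le A(t/s)^{2-\gamma},\qquad0<s\le t\le1.
\end{equation}
We note two consequences:
\begin{align}
j(t)&\le A\kappa\,j(s),&&0<s\le t<\infty,\label{eq:mono}\\
\int_{\R^d}\Bigl(1\wedge\frac{|h|^2}{s^2}\Bigr)j(|h|)\,dh&\le\frac C{\phi(s)},&&0<s\le1.\label{eq:mass}
\end{align}
The first follows from \eqref{eq:potter} and (J2). For the second, \eqref{eq:potter} gives
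\[
\frac{1\wedge(t/s)^2}{\phi(t)}\le\frac A{\phi(s)}\min\{t/s,s/t\}^\gamma,\qquad0<t\le1.
\]
Integration against $dt/t$ bounds the part $|h|\le1$. The part $|h|>1$ is a finite constant, and $\phi(s)\le A\phi(1)$.

The jump intensity that is available from every point of a ball of radius $s$ is described by
\[
J_s(h)=\inf_{B(h,s)}J .
\]
This function is Borel, since $\{J_s<t\}=\{J<t\}+B(0,s)$ is open. The next lemma says that averages of these infima still dominate $J$. Its short proof is given in the appendix.

\begin{Lem}\label{lem:cone}
There is $\lambda\in(0,\frac14]$ such that $\Gamma\cap B(0,1)$ contains a ball of radius $4\lambda$ and
\[
J(h)\le C\fint_{B(h,s)}J_{\lambda s}(u)\,du\qquad\text{whenever }|h|\ge s>0.
\]
\end{Lem}

\subsection{Exit from a ball}

Everything we need to know about the process is contained in the following statement.

\begin{Prop}\label{prop:exit}
There are $\theta\in(0,1)$ and $C_1>0$ such that the following holds for $x\in\R^d$, $0<s\le\frac14$, $B=B(x,s)$ and $\tau=\tau_B$. The time $\tau$ is $\P^x$-almost surely finite, and for Borel functions $F\ge0$:
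\begin{itemize}
\item[(a)] $\displaystyle\E^xF(X_\tau)\ge c\,\phi(s)\int_{\R^d}F(z)J_s(z-x)\,dz$;
\item[(b)] $\displaystyle\E^xF(X_\tau)\le C_1\phi(s)\sup_{v\in B}\int_{\R^d}F(z)\,n(v,z-v)\,dz$, if $F=0$ on $\overline B$;
\item[(c)] $\P^x\bigl(X_\tau\in B(x,2s)\bigr)\le\theta$.
\end{itemize}
\end{Prop}

\begin{proof}
By optional stopping,
\begin{equation}\label{eq:dynkin}
\E^x\psi(X_{t\wedge\tau})-\psi(x)=\E^x\int_0^{t\wedge\tau}\mathcal L\psi(X_u)\,du,\qquad\psi\in C_b^2(\R^d).
\end{equation}
If $F\ge0$ belongs to $C_c^2(\R^d\setminus\overline B)$, then $\mathcal LF(v)=\int F(z)n(v,z-v)\,dz$ for $v\in B$. So \eqref{eq:dynkin} and monotone convergence give
\begin{equation}\label{eq:IW}
\E^x[F(X_\tau);\tau<\infty]=\E^x\int_0^\tau\!\!\int_{\R^d}F(z)\,n(X_u,z-X_u)\,dz\,du .
\end{equation}
Each side is the integral of $F$ against a measure on the open set $\R^d\setminus\overline B$, and the first measure is finite. Hence the two measures coincide, and \eqref{eq:IW} holds for all Borel $F\ge0$ that vanish on $\overline B$.

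A jump from $v\in B$ of length between $3s$ and $4s$ ends outside $B(x,2s)$. By \eqref{eq:mono} and \eqref{eq:potter}, such jumps have total intensity at least $cs^dj(4s)\ge c/\phi(s)$. Taking $F=\one_{B(x,2s)^c}$ in \eqref{eq:IW}, we get
\begin{equation}\label{eq:far}
1\ge\P^x\bigl(\tau<\infty,\ X_\tau\notin B(x,2s)\bigr)\ge c\,\E^x\tau/\phi(s).
\end{equation}
Thus $\E^x\tau\le C_1\phi(s)$. In particular $\tau$ is finite, and (b) follows from \eqref{eq:IW}.

Next fix $\psi_0\in C_c^2(B(0,1))$ with $\psi_0(0)=1$, and let $\psi=\psi_0((\cdot-x)/s)$. The symmetry of $n$ and \eqref{eq:mass} give
\[
|\mathcal L\psi(v)|\le\frac12\int|\psi(v+h)+\psi(v-h)-2\psi(v)|\,n(v,h)\,dh\le\frac C{\phi(s)} .
\]
Since $\psi(x)=1$ and $\psi(X_\tau)=0$, letting $t\to\infty$ in \eqref{eq:dynkin} shows that $\E^x\tau\ge c\phi(s)$. Now \eqref{eq:far} implies (c). Finally, $n(v,z-v)\ge\delta J_s(z-x)$ for $v\in B$, and $J_s(z-x)=0$ for $z\in B$ because $J(0)=0$. So (a) follows by applying \eqref{eq:IW} to $F\one_{\R^d\setminus\overline B}$.
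\end{proof}

\subsection{Lower mean value inequality}

For the rest of this section fix $x_0\in\R^d$, $0<r<\frac14$ and $D=B(x_0,2r)$. Let $g\colon\R^d\to[0,\infty)$ be a bounded Borel function such that
\begin{equation}\label{eq:g}
g(x)\le\E^xg\bigl(X_{\tau_{B(x,s)}}\bigr)\le2g(x)\qquad\text{if }B(x,s)\subset D,\ 0<s\le r.
\end{equation}
The factor $2$ leaves room for the tail term of Theorem~\ref{thm:harnack}. By Proposition~\ref{prop:exit}(a),
\begin{equation}\label{eq:jump}
\phi(s)\int_{\R^d}g(z)J_s(z-w)\,dz\le Cg(w)\qquad\text{if }B(w,s)\subset D,\ 0<s\le r.
\end{equation}
Both mean value inequalities come from \eqref{eq:jump}. For the first we jump away and back.

\begin{Prop}\label{prop:lower}
If $B(y,r)\subset D$, then $\displaystyle\fint_{B(y,\lambda r)}g\le Cg(y)$.
\end{Prop}

\begin{proof}
Let $\rho=\lambda r$. By Lemma~\ref{lem:cone} and the symmetry of $\Gamma$, there is $a\in\R^d$ with $B(\pm a,4\rho)\subset\Gamma\cap B(0,r)$. By \eqref{eq:mono} and \eqref{eq:potter},
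\[
\phi(\rho)J_\rho\ge c\,\phi(\rho)j(r)\ge c\rho^{-d}\qquad\text{on }B(\pm a,2\rho).
\]
Let $B'=B(y+a,\rho)$. For $w\in B'$ we have $B(w,\rho)\subset B(y,r)\subset D$ and $B(y,\rho)\subset B(w-a,2\rho)$. Therefore \eqref{eq:jump}, with $s=\rho$, gives
\[
\fint_{B'}g\le Cg(y)\qquad\text{and}\qquad\fint_{B(y,\rho)}g\le Cg(w)\quad\text{for all }w\in B'.
\]
Average the second inequality over $w\in B'$ and use the first.
\end{proof}

\subsection{Upper mean value inequality}

\begin{Prop}\label{prop:upper}
If $B(y,\rho)\subset D$ and $\rho\le r$, then $\displaystyle\sup_{B(y,\rho/2)}g\le C\fint_{B(y,\rho)}g$.
\end{Prop}

\begin{proof}
Put $I=\int_{B(y,\rho)}g$, and let $B(x,3s)\subset B(y,\rho)$. If $v\in B(x,s)$ and $z\notin B(x,2s)$, then $|z-v|\ge s$, and Lemma~\ref{lem:cone} gives
\[
n(v,z-v)\le C\fint_{B(v,s)}J_{\lambda s}(z-w)\,dw .
\]
Multiply by $g(z)$ and integrate in $z$. Each ball $B(w,\lambda s)$ lies in $B(x,3s)$, so \eqref{eq:jump} applies and yields
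\[
\int_{B(x,2s)^c}g(z)\,n(v,z-v)\,dz\le\frac C{\phi(\lambda s)}\fint_{B(v,s)}g\le\frac{Cs^{-d}I}{\phi(s)} .
\]
Now split the expectation in \eqref{eq:g} according to whether the exit position lies in $B(x,2s)$. Parts (c) and (b) of Proposition~\ref{prop:exit} give
\begin{equation}\label{eq:key}
g(x)\le\theta\sup_{B(x,2s)}g+Cs^{-d}I .
\end{equation}

It remains to absorb the first term. Set
\[
b(x)=\rho-|x-y|,\qquad M=\sup_{x\in B(y,\rho)}b(x)^dg(x)<\infty,
\]
and fix $\varepsilon\in(0,\frac13]$ with $\theta':=\theta(1-2\varepsilon)^{-d}<1$. Given $x\in B(y,\rho)$, take $s=\varepsilon b(x)$. Then $B(x,3s)\subset B(y,\rho)$, and $b\ge(1-2\varepsilon)b(x)$ on $B(x,2s)$. Hence \eqref{eq:key} implies
\[
b(x)^dg(x)\le\theta'M+C\varepsilon^{-d}I .
\]
Taking the supremum over $x$, we obtain $M\le C\varepsilon^{-d}I/(1-\theta')$. This proves the claim, because $b\ge\rho/2$ on $B(y,\rho/2)$.
\end{proof}

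\section{Harnack inequality}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Let $D=B(x_0,2r)$, and define
\[
T=AC_1\phi(r)\sup_{v\in D}\int_{B(x_0,4r)^c}f^-(z)\,n(v,z-v)\,dz,\qquad g=f^++T .
\]
The constant $T$ is finite by \eqref{eq:mass}. We check that $g$ satisfies \eqref{eq:g}. Let $B(x,s)\subset D$ with $s\le r$, and let $\tau=\tau_{B(x,s)}$. Harmonicity and bounded convergence give $\E^xf(X_\tau)=f(x)=f^+(x)$, so
\[
\E^xg(X_\tau)=g(x)+\E^xf^-(X_\tau).
\]
Since $f^-$ vanishes on $B(x_0,4r)$ and $\phi(s)\le A\phi(r)$, Proposition~\ref{prop:exit}(b) shows that $0\le\E^xf^-(X_\tau)\le T\le g(x)$. Thus \eqref{eq:g} holds.

For every $w\in B(x_0,r)$, Propositions~\ref{prop:upper} and~\ref{prop:lower} now give
\[
\sup_{B(w,\lambda r/2)}g\le C\fint_{B(w,\lambda r)}g\le C_2\,g(w)
\]
with a constant $C_2\ge1$. Given $x,y\in B(x_0,r)$, divide the segment between them into $m=\lceil4/\lambda\rceil$ equal pieces. Each is shorter than $\lambda r/2$, and therefore
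\[
f(x)\le g(x)\le C_2^m\,g(y)=C_2^m\bigl(f(y)+T\bigr).\qedhere
\]
\end{proof}

\section{Regularity estimates}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $q\in(0,\frac14]$, to be chosen below. Put $r_k=q^kR$ and $B_k=B(x_0,r_k)$ for $k\ge0$, and $B_{-1}=\R^d$. Let $m_k$ and $M_k$ be the infimum and the supremum of $f$ on $B_k$, and let $\omega_k=M_k-m_k$.

Fix $k\ge0$, and let $u$ be either $f-m_k$ or $M_k-f$. Then $u$ is non-negative and harmonic in $B_k\supset B(x_0,4r_{k+1})$, and
\[
u^-\le\sum_{i=0}^k\omega_{i-1}\one_{B_i^c}.
\]
If $v\in B(x_0,2r_{k+1})$ and $z\notin B_i$ with $0\le i\le k$, then $|z-v|\ge r_i/2$. By \eqref{eq:mass} and \eqref{eq:potter}, the tail term in Theorem~\ref{thm:harnack}, for $u$ and $r=r_{k+1}$, is therefore at most
\[
C\sum_{i=0}^k\omega_{i-1}\frac{\phi(r_{k+1})}{\phi(r_i)}\le C_3\sum_{l=1}^{k+1}q^{\gamma l}\omega_{k-l}=:E_k,
\]
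where $C_3$ does not depend on $q$. The two choices of $u$ give
\begin{align*}
M_{k+1}-m_k&\le c_1(m_{k+1}-m_k)+E_k,\\
M_k-m_{k+1}&\le c_1(M_k-M_{k+1})+E_k .
\end{align*}
Adding these and using $c_1\ge1$, we find
\[
\omega_{k+1}\le\frac{c_1-1}{c_1+1}\,\omega_k+E_k .
\]

Let $p=c_1/(c_1+1)\in[\frac12,1)$. Choose $q$ so small that
\[
C_3\sum_{l\ge1}(q^\gamma/p)^l\le\frac1{c_1+1}.
\]
The bound $\omega_i\le2\|f\|_\infty p^i$ is clear for $i=-1,0$. If it holds for all $i\le k$, then $E_k\le2\|f\|_\infty p^k/(c_1+1)$, so it holds for $i=k+1$. Define $\beta\in(0,1)$ by $q^\beta=p$. For $r_{k+1}<\rho\le r_k$, the oscillation of $f$ on $B(x_0,\rho)$ is at most
\[
2\|f\|_\infty p^k\le4\|f\|_\infty p^{k+1}\le4\|f\|_\infty(\rho/R)^\beta,
\]
which is \eqref{eq:osc}.

Inequality \eqref{eq:holder} is trivial if $|x-y|\ge R/2$. Otherwise apply \eqref{eq:osc} in the ball $B(x,R/2)\subset B(x_0,R)$ and let $\rho\downarrow|x-y|$.
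\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
The set $\Gamma$ is a finite union of non-empty open convex cones. Indeed, if all $\varepsilon_i\le\sqrt2$, it is the union of the cones
\[
\bigl\{h:\pm\langle h,\eta_i\rangle>(1-\varepsilon_i^2/2)|h|\bigr\},\qquad i=1,\dots,N.
\]
Otherwise $\Gamma=\R^d\setminus\{0\}$, which is the union of $2d$ open half-spaces. Choose $\lambda$ so that, for each of these cones $V$, the set $V\cap B(0,1)$ contains a ball of radius $4\lambda$. This is the only place where $N<\infty$ is used.

Let $|h|\ge s>0$. If $h\notin\Gamma$, then $J(h)=0$ and there is nothing to prove. So let $h$ lie in one of the cones $V$. The convex set
\[
K=V\cap\overline{B(0,|h|)}
\]
contains $h$ and a ball of radius $4\lambda|h|$, and $J\ge J(h)/(A\kappa)$ on $K$ by \eqref{eq:mono}. The contraction
\[
u\mapsto h+\frac s{2|h|}(u-h)
\]
maps $K$ into $K\cap\overline{B(h,s)}$. Hence this intersection contains a ball $B(u_0,2\lambda s)$. It follows that $J_{\lambda s}\ge J(h)/(A\kappa)$ on $B(u_0,\lambda s)\subset B(h,s)$, and so
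\[
\fint_{B(h,s)}J_{\lambda s}\ge\frac{\lambda^d}{A\kappa}\,J(h).\qedhere
\]
\end{proof}

\end{document}
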